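\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Kin}{K_{\mathrm{in}}}
\newcommand{\Ksat}{K_{\mathrm{sat}}}
\newcommand{\Kex}{K_{\mathrm{ex}}}
\newcommand{\hy}{\mathrm h}
\newcommand{\ce}{\mathrm c}

\begin{document}
\title{Polynomial growth of the set of active sets in input-constrained linear quadratic regulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The explicit solution of a constrained linear quadratic regulation problem is assembled from its optimal active sets, whose number is commonly said to grow exponentially with the horizon $N$. We prove that, under polytopic input constraints and a polyhedral terminal constraint, it grows only polynomially for almost every plant. A plant with $n$ states has at most $N^{2n+o(1)}$ active sets. At most $N^{n+o(1)}$ of them have no active terminal constraint, and this bound covers the entire solution if no terminal constraint is imposed. The exponent $n$ is exact for symmetric input constraints and the Riccati terminal weight. The exceptional plants are excluded by explicit conditions. Polynomial bounds also hold with linearly penalized soft state constraints, and for a class of plants with integrators that contains the double integrator. For the input-constrained problems, it follows that backward dynamic programming computes the exact explicit solution with polynomially many arithmetic operations, after which the feedback law can be evaluated with $O(\log N)$ operations. Hard state constraints along the horizon are not covered in general.
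\end{abstract}

\section{Problem statement and introduction}\label{sec:intro}

This paper concerns the optimal control problem
\begin{subequations}\label{eq:ocp}
\begin{align}
\min\quad&\tfrac12\|x_N\|_P^2+\sum_{k=0}^{N-1}\Big(\tfrac12\|x_k\|_Q^2+\tfrac12\|u_k\|_R^2+\psi(x_k)\Big)\\
\text{subject to}\quad& x_{k+1}=Ax_k+Bu_k,\quad u_k\in\U,\quad k=0,\dots,N-1,\\
&x_N\in\T,
\end{align}
\end{subequations}
with horizon $N$ and initial state $x_0\in\R^n$. The matrix $A$ is invertible, $Q\succeq0$, $R\succ0$ and $P\succ0$. The set $\U\subset\R^m$ is a compact convex polytope with the origin in its interior, and $\T$ is a nonempty convex polyhedron, possibly $\R^n$. The term
\[
\psi(x)=\sum_{i=1}^{q}\max\{0,\,g_i^\top x-h_i\},\qquad h_i>0,
\]
represents soft state constraints, with their weights absorbed in $g_i$ and $h_i$. The case of main interest is $\psi=0$.

The \emph{active set} of a feasible $x_0$ lists the input and terminal constraints that hold with equality at the optimum. If $\psi\ne0$, it also lists the signs of all $g_i^\top x_k-h_i$. Let $\M_N$ be the set of all active sets, degenerate ones included, and let $\M_N^\circ$ be the subset of those without an active terminal constraint. The initial states with a given active set form a convex polyhedral region. The optimal input sequence is affine on each region and continuous on their union~\cite{Bemporad}.

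By the \emph{standard choice} of $P$ and $\T$ we mean the stabilizing solution of the algebraic Riccati equation and
\begin{equation}\label{eq:standard}
\T=\{x\mid K_\infty\bar A^jx\in\U\text{ for all }j\ge0\},
\end{equation}
where $K_\infty=-(R+B^\top PB)^{-1}B^\top PA$ and $\bar A=A+BK_\infty$.

M\"onnigmann~\cite{Monnigmann}, working with hard state constraints as well, showed that every active set for horizon $N+1$ is obtained by placing one stage in front of an active set for horizon $N$. He also showed that, for the standard choice, the active sets in $\M_N^\circ$ are \emph{persistent}: their regions and affine laws belong to the solution for every longer horizon. The active sets therefore form a tree that can be grown one stage at a time. The cost of doing so depends on how many of the exponentially many candidate branches exist. This is the question we address, for a fixed plant and growing $N$.

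We obtain the following answers.
\begin{itemize}
\item For almost every $(A,B)$ and $\psi=0$, we have $|\M_N|\le N^{2n+o(1)}$ and $|\M_N^\circ|\le N^{n+o(1)}$. The exponents depend neither on the number of inputs nor on the number of constraints. The growth remains polynomial if $\psi\neq0$ (Theorem~\ref{thm:upper}).
\item For the same plants, $\U=-\U$ and the standard choice, at least $N^{n-o(1)}$ full-dimensional regions are persistent (Theorem~\ref{thm:lower}). If $A$ has real eigenvalues, their number is $\Theta(N^n)$.
\item Polynomial growth also holds for a class of plants with repeated eigenvalues and integrators (Theorem~\ref{thm:integrators}).
\end{itemize}

The general upper bound on the number of regions is the number of subsets of the constraints~\cite{Bemporad}. For one bounded input and no other constraints it is $3^N$~\cite{Seron}. Exponential growth in $N$ continues to be named as the main obstacle to explicit model predictive control~\cite{Mihai}. Gupta et al.~\cite{Gupta} prune the tree of candidate active sets, Mitze and M\"onnigmann~\cite{Mitze} turn the stagewise structure into an algorithm, and Columbano et al.~\cite{Columbano} give an output-sensitive method. These works reduce the effort of finding the solution but do not give a smaller bound on its size. A finite horizon is known to suffice on suitable compact sets of initial states~\cite{Chmielewski}, which says nothing about the rate of growth on the entire feasible set. Nor does a fixed number of parameters help by itself, since G\"artner et al.~\cite{Gartner} construct quadratic programs with one parameter and exponentially many pieces. We are not aware of an earlier subexponential bound for~\eqref{eq:ocp} in arbitrary state dimension.

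The reason for polynomial growth is the following. Because the inputs are bounded, the states and costates stay close to a free motion of a $2n$-dimensional linear system. Along an interval on which this motion is small, almost no constraint is active. Where it is large, it dictates a vertex of $\U$, unless a certain linear recurrence sequence nearly vanishes, and this happens very rarely. Active sets thus correspond, up to a few stages, to the cells of an arrangement of $O(N)$ hyperplanes in fixed dimension. The proofs use several known ideas: the normality condition of time-optimal control~\cite{LaSalle}, the derivation of turnpike estimates from dissipativity~\cite{Damm}, dominant-root arguments for linear recurrences~\cite{MST}, and the scaling behind Fuller's problem~\cite{Zelikin}.

Section~\ref{sec:size} proves the bounds and Section~\ref{sec:comp} states their computational consequences. Open problems are listed in Section~\ref{sec:concl}. Two arithmetic lemmas are proved in the appendix.

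\subsection*{Notation and preliminaries}

We write $|\cdot|$ for the Euclidean norm. The letter $c$ denotes positive constants that may change from one occurrence to the next. These constants, and those implied by $O(\cdot)$, depend on the problem data but not on $N$ or $x_0$. We assume $N$ is large. Intervals of times consist of integers. A \emph{cell} of a family of hyperplanes is a class of points that lie on the same side of, or on, each hyperplane. On a subspace of fixed dimension $d$, a family of $O(N)$ hyperplanes has $O(N^d)$ cells~\cite{Matousek}.

Let $\mathcal N_\U$ and $\mathcal N_\T$ denote normal cones, and let
\[
\kappa(s)=\operatorname*{arg\,min}_{u\in\U}\big(\tfrac12\|u\|_R^2-s^\top u\big).
\]
Thus $u=\kappa(s)$ if and only if $s-Ru\in\mathcal N_\U(u)$. Problem~\eqref{eq:ocp} is convex and polyhedral, so no constraint qualification is needed. A feasible trajectory is optimal if and only if there are costates $p_k$ and subgradients $\gamma_k\in\partial\psi(x_k)$ with
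\begin{equation}\label{eq:kkt}
p_k=A^\top p_{k+1}+Qx_k+\gamma_k,\quad u_k=\kappa(-B^\top p_{k+1}),\quad p_N-Px_N\in\mathcal N_\T(x_N).
\end{equation}
We fix one choice of these for each feasible $x_0$. With $z_k=(x_k,p_k)$,
\[
H=\begin{bmatrix}A&0\\-A^{-\top}Q&A^{-\top}\end{bmatrix},\qquad
C=\begin{bmatrix}0&-B^\top\end{bmatrix},\qquad
d_k=\begin{bmatrix}Bu_k\\-A^{-\top}\gamma_k\end{bmatrix},
\]
we obtain
\[
z_{k+1}=Hz_k+d_k,\qquad u_{k-1}=\kappa(s_k),\qquad s_k:=Cz_k,\qquad |d_k|\le c.
\]
We associate the constraints on $u_{k-1}$ and $x_k$ with \emph{time} $k$, since $z_k$ determines their status. The eigenvalues of $H$ are those of $A$ and their reciprocals.

Two identities are used repeatedly. First, $\phi(z):=p^\top x$ satisfies
\begin{equation}\label{eq:diss}
\phi(z_k)-\phi(z_{k+1})=x_k^\top Qx_k+\gamma_k^\top x_k+s_{k+1}^\top u_k.
\end{equation}
Second, let $\Pi_+$ be the spectral projection of $H$ for the eigenvalues outside the closed unit disc, and let $\Pi_-=I-\Pi_+$. For $a\le k\le b$,
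\begin{equation}\label{eq:green}
z_k=H^{k-a}\Pi_-z_a+H^{k-b}\Pi_+z_b+\sum_{j=a}^{k-1}H^{k-1-j}\Pi_-d_j-\sum_{j=k}^{b-1}H^{k-1-j}\Pi_+d_j.
\end{equation}

Let $\E$ contain one unit vector parallel to each edge of $\U$. For $m=1$ we take $\E=\{1\}$.

\begin{defn}\label{def:regular}
Problem~\eqref{eq:ocp} is \emph{normal} if $(e^\top C,H)$ is observable for every $e\in\E$. It is \emph{regular} if it is normal and the following conditions hold.
\begin{itemize}
\item[(R1)] The eigenvalues of $H$ are simple, and two of them have the same modulus only if they are complex conjugates.
\item[(R2)] There are $c,\omega>0$ such that $|\sin j\theta|\ge cj^{-\omega}$ for all integers $j\ge1$ and the argument $\theta$ of every nonreal eigenvalue of $H$.
\end{itemize}
\end{defn}

An eigenvalue of $H$ on the unit circle is multiple, so (R1) excludes such eigenvalues. Regularity does not involve $R$, $P$, $\T$ or $\psi$. For fixed $\U$ and $Q\ne0$, it holds for almost every $(A,B)$. For rational $A$, condition (R2) only requires that no nonreal eigenvalue $\lambda$ make $\lambda/\bar\lambda$ a root of unity. Both facts are proved in Lemma~\ref{lem:generic}.

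Finally, let $\log^*N$ be the number of times the logarithm must be applied to $N$ to reach a value of at most $1$. We set $J_N=1$ if all eigenvalues of $A$ are real and $J_N=\log^*N$ otherwise. Note that $c^{J_N}=N^{o(1)}$.

\section{The size of the set of active sets}\label{sec:size}

\subsection{Inactive, saturated and exceptional stages}

We begin with a single stage.

\begin{lem}\label{lem:stage}
There are $\sigma_0,\sigma_1>0$ with the following properties.
\begin{itemize}
\item[(i)] If $|s|\le\sigma_0$, then $\kappa(s)\in\operatorname{int}\U$.
\item[(ii)] If $|e^\top s|>\sigma_1$ for all $e\in\E$, then $\kappa(s)$ is a vertex of $\U$ that depends only on the signs of the $e^\top s$.
\item[(iii)] For all $s$, both $s^\top\kappa(s)\ge\|\kappa(s)\|_R^2$ and $s^\top\kappa(s)\ge c\min\{|s|,|s|^2\}$ hold.
\end{itemize}
\end{lem}
\begin{proof}
(i) For small $s$ we have $\kappa(s)=R^{-1}s$.

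(ii) Take $\sigma_1=\max_{u\in\U}|Ru|$. The vertex $v$ that maximizes $s^\top u$ is the only one at which $e^\top s<0$ for all outgoing unit edge directions $e$. It is therefore determined by the signs. These directions satisfy $e^\top(s-Rv)<0$ and generate the tangent cone at $v$. Hence $s-Rv\in\mathcal N_\U(v)$.

(iii) Let $u=\kappa(s)$. The first inequality is $(s-Ru)^\top(0-u)\le0$. For the second, let $\U$ contain the ball of radius $r_0$ around the origin, and compare $u$ with $u'=ts/|s|$, where $t=\min\{r_0,|s|/\|R\|\}$. This gives $s^\top u\ge s^\top u'-\frac12\|u'\|_R^2\ge\frac12t|s|$.
\end{proof}

The next lemma compares optimal solutions with free motions. Let $\Lambda=\{(x,Px)\mid x\in\R^n\}$.

\begin{lem}\label{lem:free}
Assume $H$ has no eigenvalue on the unit circle. There is a constant $W$ such that every optimal solution can be written as
\[
z_k=H^k\zeta+w_k,\qquad |w_k|\le W,\qquad k=0,\dots,N.
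\]
If no terminal constraint is active, $\zeta$ can be chosen in the $n$-dimensional subspace $H^{-N}\Lambda$.
\end{lem}
\begin{proof}
Apply~\eqref{eq:green} with $a=0$ and $b=N$. Let $\zeta=\Pi_-z_0+H^{-N}\Pi_+z_N$ and let $w_k$ collect the two sums, which are bounded by convergent geometric series.

The range $E_+$ of $\Pi_+$ has dimension $n$. We claim that $\Lambda\cap E_+=\{0\}$. For every $z=(x,p)$ we have $\phi(z)-\phi(Hz)=x^\top Qx\ge0$. So $z=(x,Px)\in E_+$ implies
\[
x^\top Px=\phi(z)\le\lim_{j\to\infty}\phi(H^{-j}z)=0,
\]
and $x=0$. Hence $w_N=w'+w''$ with bounded $w'\in\Lambda$ and $w''\in E_+$. Move the bounded free motion $H^{k-N}w''$ from $w_k$ to $H^k\zeta$. Afterwards $H^N\zeta=z_N-w'$. If no terminal constraint is active, then $z_N\in\Lambda$ by~\eqref{eq:kkt}, and so $H^N\zeta\in\Lambda$.
\end{proof}

\begin{lem}\label{lem:turnpike}
Assume $H$ has no eigenvalue on the unit circle. There is a $\beta\in(0,1)$ such that every optimal solution satisfies
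\[
|z_k|\le c\,\beta^{\min\{k-a,\,b-k\}}\,(|z_a|+|z_b|),\qquad 0\le a\le k\le b\le N.
\]
\end{lem}
\begin{proof}
We have $\gamma_k=\sum_i\mu_ig_i$ with $\mu_i\in[0,1]$, where $\mu_i>0$ only if $g_i^\top x_k\ge h_i$. Thus $\gamma_k^\top x_k\ge\sum_i\mu_ih_i\ge c|\gamma_k|^2$. By Lemma~\ref{lem:stage}(iii), the right-hand side of~\eqref{eq:diss} is at least $c|d_k|^2$. Summation gives $\sum_{k=a}^{b-1}|d_k|^2\le c(|z_a|^2+|z_b|^2)$. Young's convolution inequality, applied to~\eqref{eq:green}, now yields a constant $c_1>1$ with
\[
\sum_{k=a}^b|z_k|^2\le c_1(|z_a|^2+|z_b|^2)\qquad\text{for all }a\le b.
\]
Let $\Sigma_j=\sum_{k=a+j}^{b-j}|z_k|^2$. As long as $a+j<b-j$, the last inequality gives $\Sigma_j\le c_1(\Sigma_j-\Sigma_{j+1})$. Hence $\Sigma_{j+1}\le(1-1/c_1)\Sigma_j$. The claim follows from $|z_k|^2\le\Sigma_j$ for $j=\min\{k-a,b-k\}$.
\end{proof}

These lemmas combine into a description of all active sets.

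\begin{prop}\label{prop:structure}
Let~\eqref{eq:ocp} be regular and fix $\delta>0$. For each $N$ there is a family of $O(N)$ hyperplanes in $\R^{2n}$ with the following property. For every optimal solution, the cell of the vector $\zeta$ from Lemma~\ref{lem:free} determines a partition of the times $1,\dots,N$ into sets $\Kin$, $\Ksat$ and $\Kex$ such that:
\begin{itemize}
\item[(i)] $\Kin$ is an interval, possibly empty, on which $|z_k|\le\delta$;
\item[(ii)] for $k\in\Ksat$, the input $u_{k-1}$ is a vertex of $\U$ that is determined by the cell;
\item[(iii)] $\Kex$ has $O(J_N)$ elements and is covered by $O(1)$ intervals of length $O(\log N)$.
\end{itemize}
\end{prop}
\begin{proof}
Let $L=\sigma_1+\|C\|W$ and take the hyperplanes
\[
e^\top CH^k\zeta=\pm L,\qquad (H^k\zeta)_i=\pm L,
\]
for $e\in\E$, $i=1,\dots,2n$ and $k=0,\dots,N$. Let $a$ and $b$ be the first and last $k$ with $|H^k\zeta|_\infty<L$. If there is no such $k$, read $[a,b]$ as empty. The cell determines $a$ and $b$, and $|z_a|,|z_b|\le c$. By Lemma~\ref{lem:turnpike} there is a constant $t\geq 1$ such that (i) holds for $\Kin=[a+t,b-t]$.

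Let $\Ksat$ consist of the times $k\notin[a,b]$ with $|e^\top CH^k\zeta|>L$ for all $e\in\E$. At these times $|e^\top s_k|>\sigma_1$, and $e^\top s_k$ has the sign of $e^\top CH^k\zeta$. Lemma~\ref{lem:stage}(ii) gives (ii).

At most $2t$ of the remaining times lie in $[a,b]$. Each of the others satisfies $|e^\top CH^k\zeta|\le L\le|H^k\zeta|$ for some $e\in\E$. Lemma~\ref{lem:small}(i) in the appendix, applied to $\zeta/L$, gives (iii).
\end{proof}

\subsection{Growth with the horizon}

\begin{thm}\label{thm:upper}
Let~\eqref{eq:ocp} be regular.
\begin{itemize}
\item[(i)] If $\psi=0$, then $|\M_N|\le c^{J_N}N^{2n}$ and $|\M_N^\circ|\le c^{J_N}N^n$.
\item[(ii)] For arbitrary $\psi$, the number $|\M_N|$ is bounded by a polynomial in $N$.
\end{itemize}
\end{thm}
\begin{proof}
Choose $\delta$ so small that $|z|\le\delta$ implies $|Cz|\le\sigma_0$ and $g_i^\top x<h_i$ for all $i$. Then no constraint associated with a time in $\Kin$ is active or violated. The terminal constraints and the signs at $x_0$ contribute a constant factor to all counts.

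(i) The cell of $\zeta$ determines the active input constraints except at the $O(J_N)$ times in $\Kex$. It is therefore compatible with at most $c^{J_N}$ active sets. There are $O(N^{2n})$ cells, and only $O(N^n)$ of them meet $H^{-N}\Lambda$.

(ii) Fix a cell and a cover of $\Kex$ as in Proposition~\ref{prop:structure}(iii). The cover contains $O(\log N)$ times, for which there are at most $c^{\log N}$ patterns. The times outside the cover and outside $\Kin$ form $O(1)$ intervals in $\Ksat$. On such an interval the inputs are known, so all states are known affine functions of the state that precedes the interval. The signs of the $g_i^\top x_k-h_i$ on the interval are then given by a cell of $O(N)$ hyperplanes in $\R^n$, which leaves $O(N^n)$ possibilities. The product of these counts is polynomial.
\end{proof}

\begin{rem}\label{rem:hard}
Suppose the constraints $g_i^\top x_k\le h_i$ are imposed as hard constraints. An optimal solution whose multipliers for these constraints are at most $\rho$ satisfies~\eqref{eq:kkt} for the penalty $\rho\psi$. By Theorem~\ref{thm:upper}(ii), a regular problem with hard state constraints therefore has only polynomially many active sets that occur with state multipliers below any fixed bound.
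\end{rem}

We show next that the exponent $n$ cannot be lowered for any regular plant with symmetric input constraints.

\begin{thm}\label{thm:lower}
Let~\eqref{eq:ocp} be regular, with $\psi=0$, $\U=-\U$ and the standard choice of $P$ and $\T$. Then at least $cN^n/J_N^{n-1}$ active sets in $\M_N^\circ$ have full-dimensional regions, and their affine laws for the input sequence are distinct. The same holds if the terminal constraint is omitted.
\end{thm}
\begin{proof}
By the Hautus test, normality implies that $(A,B)$ is controllable and $(Q,A)$ is observable. So $P\succ0$ exists and $\bar A$ is stable. From any state in $\T$, the sequences $u_k=K_\infty x_k$ and $p_k=Px_k$ satisfy~\eqref{eq:kkt} with $s_{k+1}=Ru_k$. If $K_\infty\bar A^jx=0$ for all $j\ge0$, then $z=(x,Px)$ satisfies $CH^jz=0$ for all $j\ge1$, and $x=0$ by normality. Hence $(K_\infty,\bar A)$ is observable. It follows that $\T$ is a compact symmetric polytope that is invariant under $\bar A$ and has the origin in its interior~\cite{Gilbert}. Fix $t$ with $\bar A^t\T\subseteq\frac12\T$, and fix $v\in\R^m$ that is not orthogonal to any vertex of $\U$.

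Consider a tuple of integers $(\tau,k_1,\dots,k_{n-1})$ with
\[
t\le\tau\le N-t,\qquad 0\le k_1<\dots<k_{n-1}<\tau.
\]
There are at least $cN^n$ such tuples. For $\xi\in\partial\T$ let $z_\tau=(\xi,P\xi)$. Continue forward with the feedback $K_\infty$ and $p_k=Px_k$, and backward with
\begin{equation}\label{eq:back}
u_k=\kappa(-B^\top p_{k+1}),\quad x_k=A^{-1}(x_{k+1}-Bu_k),\quad p_k=A^\top p_{k+1}+Qx_k.
\end{equation}
The result satisfies~\eqref{eq:kkt}, so it is the optimal solution for its initial state. It is a continuous odd function of $\xi$. By the Borsuk--Ulam theorem, some $\xi\in\partial\T$ gives $v^\top u_{k_i}=0$ for $i=1,\dots,n-1$. The corresponding solution has three properties:
\begin{itemize}
\item[(a)] no $u_{k_i}$ is a vertex of $\U$;
\item[(b)] $x_N\in\operatorname{int}\T$, and $u_k\in\operatorname{int}\U$ for $k\ge\tau+t$;
\item[(c)] $x_\tau\notin\frac12\T$.
\end{itemize}
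Because $x_N\in\operatorname{int}\T$, all nearby initial states are feasible. By continuity, their optimal solutions also satisfy (a)--(c). One of these states lies in a full-dimensional region, since there are finitely many regions. We assign its active set to the tuple, and bound the number of tuples that receive the same active set.

Some $u_k$ with $k\ge\tau-t$ lies on $\partial\U$. Otherwise, backward induction in~\eqref{eq:kkt} gives $u_k=K_\infty x_k$ for $k\ge\tau-t$. Then $x_{\tau-t}\in\T$ and $x_\tau\in\frac12\T$, contrary to (c). In view of (b), the last active stage lies in $[\tau-t,\tau+t-1]$. The active set thus leaves at most $2t$ values for $\tau$.

Now apply Proposition~\ref{prop:structure} with $\delta$ so small that $|z|\le\delta$ implies $x\in\frac12\T$. If some $k\le\tau$ belonged to $\Kin$, the optimal solution would follow the feedback $K_\infty$ from time $k$ on, again contrary to (c). So only $O(J_N)$ of the inputs $u_0,\dots,u_{\tau-1}$ are not vertices. By (a), this leaves $O(J_N^{n-1})$ choices for the $k_i$, and the lower bound follows.

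A constraint that is active on a full-dimensional region holds with equality identically along the affine law of that region. Two such regions with the same law therefore have the same active set. Finally, all solutions used above have inactive terminal constraints, so they remain optimal if these constraints are omitted.
\end{proof}

\begin{example}
Let $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with $0<|\lambda_1|<\dots<|\lambda_n|<1$, and let $B=(1,\dots,1)^\top$, $Q=I$ and $\U=[-1,1]$. With the coordinate vectors $\mathbf e_i$, the eigenvectors of $H$ are $(0,\mathbf e_i)$ and $(\mathbf e_i,\mathbf e_i/(1-\lambda_i^2))$. None lies in the kernel of $C$, so the problem is regular. With the Riccati terminal weight and no terminal constraint, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that $\Theta(N^n)$ of the $3^N$ candidate active sets occur.
\end{example}

\subsection{Plants with integrators}\label{sec:integrators}

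Many plants of practical interest are not regular, because they contain integrators or repeated eigenvalues. Throughout this subsection we assume the following instead.
\begin{itemize}
\item[(I)] The problem is normal and $\psi=0$. The characteristic polynomial of $A$ has rational coefficients. No eigenvalue of $A$ other than $1$ lies on the unit circle, and no quotient of two distinct eigenvalues of $H$ is a root of unity.
\end{itemize}
Let $r\ge0$ be the algebraic multiplicity of the eigenvalue $1$ of $A$, and let $\nu=4r+1$. We write $z=z^\hy+z^\ce$, where $z^\ce$ lies in the generalized eigenspace $E_\ce$ of $H$ for the eigenvalue $1$, and $z^\hy$ lies in the complementary invariant subspace. The dimension of $E_\ce$ is $2r$. Since $\sum_{j\le N}\|H^j\Pi_-\|=O(N^{2r})$, formula~\eqref{eq:green} gives
\begin{equation}\label{eq:polyfree}
z_k=H^k\zeta+w_k,\qquad |w_k|=O(N^{2r}).
\end{equation}
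We treat separately the times at which the free motion is larger and smaller than $N^\nu$.

\begin{lem}\label{lem:outer}
Let $e\in\E$ and $0<L=O(N^{2r})$. Uniformly in $\zeta$, only $O(\log N)$ times $k\in[0,N]$ satisfy both $|e^\top CH^k\zeta|\le L$ and $|H^k\zeta|\ge N^\nu$.
\end{lem}
\begin{proof}
The sequence $f_k=e^\top CH^k\zeta^\ce$ is a polynomial in $k$ of degree less than $2r$. Let $\Gamma=L+\max_{0\le k\le N}|f_k|$. Every time in question satisfies $|e^\top CH^k\zeta^\hy|\le\Gamma$. By Lemma~\ref{lem:small}(ii), applied to $\zeta^\hy/\Gamma$, all but $O(\log N)$ of them satisfy $|H^k\zeta^\hy|\le\Gamma$.

The stable and unstable parts of $H^k\zeta^\hy$ decay and grow at least geometrically. So $|H^k\zeta^\hy|$ lies between $\Gamma N^{-2r-1}$ and $\Gamma$ for only $O(\log N)$ times, which we also discard. The remaining times satisfy
\[
|H^k\zeta^\hy|\le\Gamma N^{-2r-1},\qquad |f_k|\le L+c\,\Gamma N^{-2r-1}.
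\]
Suppose more than $2r$ times remain. Lagrange interpolation then gives
\[
\Gamma\le L+cN^{2r-1}(L+c\,\Gamma N^{-2r-1}),
\]
and hence $\Gamma=O(N^{4r})$. By observability, $|H^k\zeta^\ce|\le c\,\Gamma$ on $[0,N]$. So the remaining times satisfy $|H^k\zeta|=O(N^{4r})$, which contradicts $|H^k\zeta|\ge N^\nu$ for large $N$.
\end{proof}

\begin{lem}\label{lem:inner}
Let $e\in\E$ and consider an optimal solution with $|z_a|,|z_b|=O(N^\nu)$. Call a time $k\in[a,b]$ \emph{undecided} if $|s_k|>\sigma_0/2$ and $|e^\top s_k|\le\sigma_0+\sigma_1$. There are only $O(\log N)$ undecided times.
\end{lem}
\begin{proof}
Write $\phi_k=\phi(z_k)$ and $y_k=e^\top s_k$. By~\eqref{eq:diss} and Lemma~\ref{lem:stage}(iii),
\begin{equation}\label{eq:drop}
\phi_{k-1}-\phi_k\ge c\min\{|s_k|,|s_k|^2\}.
\end{equation}
In particular, $\phi_k$ is nonincreasing and $|\phi_k|=O(N^{2\nu})$ on $[a,b]$. We will show that $\phi_k$ drops by a fixed fraction of $1+|\phi_k|$ after every bounded number of undecided times.

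By~\eqref{eq:green}, removing $O(\log N)$ times from both ends of $[a,b]$ leaves an interval $[a',b']$ such that $|z_k^\hy|\le c$ on $[a',b'+2r]\subseteq[a,b]$. We only need to count in $[a',b']$.

\emph{Step 1: a local time scale.} Let $\eta_j(z)=e^\top C(H-I)^jz^\ce$. By observability, $\eta_0,\dots,\eta_{2r-1}$ are coordinates on $E_\ce$, and $\eta_{2r}=0$. We have $y_k=\eta_0(z_k)+O(1)$ and $\eta_j(z_{k+1})-\eta_j(z_k)=\eta_{j+1}(z_k)+O(1)$. The forward differences of $y$ therefore satisfy
\[
\Delta^jy_k=\eta_j(z_k)+O(1),\qquad j=0,\dots,2r,\quad k\in[a',b'].
\]
In particular, $\Delta^{2r}y_k=O(1)$. Let $\varrho_k$ be the smallest number $\varrho\ge1$ with $|\Delta^jy_k|\le\varrho^{2r-j}$ for all $j<2r$. We claim that
\begin{equation}\label{eq:phi}
|\phi_k|\le c\varrho_k^{2r+1}.
\end{equation}

Let $v_j=(\xi_j,\pi_j)$, $j=0,\dots,2r-1$, be the basis of $E_\ce$ dual to the $\eta_j$. It is a single Jordan chain, with $(H-I)v_j=v_{j-1}$ and $(H-I)v_0=0$. The elements of $E_\ce$ with $x=0$ form an invariant subspace of dimension $r$, which must be spanned by $v_0,\dots,v_{r-1}$. Thus $\xi_j=0$ for $j<r$.

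Now let $i+j\le2r-2$ and $j\ge r$. Then $i<r$, and so $(A^\top-I)^{i+1}\pi_i=0$. Moreover, $\xi_j=(A-I)^{2r-1-j}\xi_{2r-1}$ with $2r-1-j\ge i+1$. We conclude that $\pi_i^\top\xi_j=0$ whenever $i+j\le2r-2$.

Each remaining term of $\phi(z_k^\ce)=\sum_{i,j}\eta_i\eta_j\pi_i^\top\xi_j$ is of order at most $\varrho_k^{4r-i-j}\le\varrho_k^{2r+1}$. The terms of $\phi_k$ that involve $z_k^\hy$ are $O(\varrho_k^{2r})$. This proves~\eqref{eq:phi}.

\emph{Step 2: windows.} Fix a small constant $\varepsilon>0$ and then a large constant $\varrho_*$. Suppose $\varrho:=\varrho_k\ge\varrho_*$. Let $\ell=\lfloor\varepsilon\varrho\rfloor$ and call $[k,k+2r\ell]\cap[a',b']$ the \emph{window} of $k$. Choose $j<2r$ with $|\Delta^jy_k|=\varrho^{2r-j}$. Newton's difference formula gives, for $k+i$ in the window,
\[
|\Delta^jy_{k+i}-\Delta^jy_k|\le c\sum_{l=1}^{2r-j}i^l\varrho^{2r-j-l}\le\tfrac12\varrho^{2r-j}.
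\]
So on the window, $\Delta^jy$ has constant sign and modulus at least $\frac12\varrho^{2r-j}$. This has two consequences.

First, the window contains at most $j^2$ times with $|y|\le\sigma_0+\sigma_1$. For $j=0$ this is clear. For $j\ge1$, a run of consecutive such times has at most $j$ elements, since otherwise $|\Delta^jy|\le2^j(\sigma_0+\sigma_1)$ at some point. Between two runs, $\Delta y$ changes sign. Each further difference reduces the number of sign changes by at most one, and $\Delta^jy$ has none. So there are at most $j$ runs.

Second, suppose $k+2r\ell\le b'$. For $i=k+1,\dots,k+\ell$, the $j$-th difference of $y$ at $i$ with step $\ell$ is a sum of $\ell^j$ values of $\Delta^jy$ on the window. Hence
\[
2^j\sum_{l=0}^j|y_{i+l\ell}|\ge\tfrac12\ell^j\varrho^{2r-j}.
\]
Summation over $i$ shows that $\sum_{i=k+1}^{k+2r\ell}|y_i|\ge c\varrho^{2r+1}$. We have $\min\{|s_i|,|s_i|^2\}\ge|y_i|-1$, and $\varrho_*$ is large. So~\eqref{eq:drop} and~\eqref{eq:phi} yield
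\begin{equation}\label{eq:windowdrop}
\phi_k-\phi_{k+2r\ell}\ge c\varrho^{2r+1}\ge c(1+|\phi_k|).
\end{equation}

\emph{Step 3: counting.} If $\varrho_k<\varrho_*$, define the window of $k$ to be $\{k\}$. Let $k_1$ be the first undecided time in $[a',b']$, and let $k_{i+1}$ be the first undecided time in $[a',b']$ after the window of $k_i$. Whenever $k_{i+1}$ exists,
\[
\phi_{k_i}-\phi_{k_{i+1}}\ge c(1+|\phi_{k_i}|).
\]
If $\varrho_{k_i}\ge\varrho_*$, this follows from~\eqref{eq:windowdrop}. Otherwise $\phi_{k_i}$ is bounded by~\eqref{eq:phi}, and it follows from~\eqref{eq:drop} at the undecided time $k_{i+1}$.

Thus $1+|\phi_{k_i}|$ decreases geometrically while $\phi_{k_i}\ge0$, and increases geometrically afterwards. Since it is $O(N^{2\nu})$, there are $O(\log N)$ windows. Each contains $O(1)$ undecided times.
\end{proof}

\begin{thm}\label{thm:integrators}
Under assumption (I), the number $|\M_N|$ is bounded by a polynomial in $N$.
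\end{thm}
\begin{proof}
Let $L=O(N^{2r})$ be an upper bound on $\sigma_1+|Cw_k|$ in~\eqref{eq:polyfree} for all optimal solutions. Consider the $O(N^{2n})$ cells of the hyperplanes $e^\top CH^k\zeta=\pm L$ and $(H^k\zeta)_i=\pm N^\nu$. The cell of $\zeta$ determines the first and last times $a$ and $b$ with $|H^k\zeta|_\infty<N^\nu$, if there are any. By Lemmas~\ref{lem:stage} and~\ref{lem:outer}, it also determines the active input constraints at all times outside $[a,b]$, except for a known set of $O(\log N)$ times.

Consider two optimal solutions with the same cell, and mark their differences with a tilde. The computation that gives~\eqref{eq:diss}, together with the monotonicity of $\mathcal N_\U$, shows that
\[
\phi(\tilde z_k)-\phi(\tilde z_{k+1})=\tilde x_k^\top Q\tilde x_k+\tilde s_{k+1}^\top\tilde u_k\ge\|\tilde u_k\|_R^2.
\]
Hence $|\tilde u_k|\le c(|\tilde z_a|+|\tilde z_b|)$ for $a\le k<b$. By~\eqref{eq:green},
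\[
|\tilde s_k|\le cN^{2r}(|\tilde z_a|+|\tilde z_b|),\qquad k\in[a,b].
\]
The pair $(z_a,z_b)$ lies in a ball of radius $O(N^\nu)$ in $\R^{4n}$. We can therefore split the solutions with a given cell into polynomially many classes, such that $|\tilde s_k|\le\sigma_0/2$ on $[a,b]$ within each class.

Choose one solution from a class. Suppose a time $k\in[a,b]$ is not undecided for this solution and any $e\in\E$. Then Lemma~\ref{lem:stage}(i) or (ii) shows that all solutions in the class have the same active constraints on $u_{k-1}$. By Lemma~\ref{lem:inner}, this applies to all but $O(\log N)$ times in $[a,b]$. Each class thus contains at most $c^{\log N}$ active sets.
\end{proof}

\begin{example}
Let $m=1$, $Q\succ0$ and $\psi=0$. Let $(A,B)$ be controllable, with $1$ the only eigenvalue of $A$. An eigenvector $(\xi,\pi)$ of $H$ satisfies $A\xi=\xi$ and $(I-A^\top)\pi=Q\xi$. Multiplication by $\xi^\top$ gives $\xi=0$. Then $A^\top\pi=\pi$, and $B^\top\pi\ne0$ by controllability. So (I) holds. The input-constrained double integrator, and every longer chain of integrators, has polynomially many active sets for any choice of $R$, $P$ and $\T$.
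\end{example}

\section{Some computational aspects}\label{sec:comp}

The bounds of Section~\ref{sec:size} include degenerate active sets and lower-dimensional regions. This matters because the stagewise construction of~\cite{Monnigmann,Mitze} must keep them: an extension of such an active set may define a full-dimensional region. The construction can be implemented with linear programs of fixed dimension. We count arithmetic operations and comparisons on real numbers, and regard the problem data other than $N$ as fixed.

\begin{cor}\label{cor:algorithm}
Let $\psi=0$, and let~\eqref{eq:ocp} be regular or satisfy (I). The explicit solution can be computed with a number of operations that is polynomial in $N$. For regular problems, $N^{2n+2+o(1)}$ operations suffice, and $N^{n+2+o(1)}$ suffice for the part defined by $\M_N^\circ$. After further polynomial preprocessing, the optimal input $u_0$ can be evaluated exactly for any feasible $x_0$ with $O(\log N)$ operations.
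\end{cor}
\begin{proof}
A candidate active set prescribes a face of $\T$ and, for each stage, a face of $\U$. The terminal condition in~\eqref{eq:kkt} then confines $z_N$ to a convex polyhedral subset of an $n$-dimensional affine space. For each face $F$ of $\U$, the set of all $s$ with $\kappa(s)$ in the relative interior of $F$ is convex and polyhedral, and $\kappa$ is affine on it. By~\eqref{eq:back}, every $z_k$ is therefore an affine function of $z_N$ for the given candidate. The candidate is an active set if and only if a system of $O(N)$ strict or weak linear inequalities in $n$ variables is feasible. This is decided by a linear program in $n+1$ variables, which takes $O(N)$ operations~\cite{Megiddo}.

Deleting the first stage of a solution of~\eqref{eq:kkt} gives a solution for the shorter horizon, as in~\cite[Prop.~1]{Monnigmann}. So it suffices to test a bounded number of extensions of each element of $\M_j$ to obtain $\M_{j+1}$. The total effort is $O(\sum_{j<N}(j+1)|\M_j|)$, and the same holds with $\M_j^\circ$ in place of $\M_j$. The region of an active set is the image of its feasible set of $z_N$ under the affine map $z_N\mapsto x_0$. For a full-dimensional region this map is invertible, which yields the $O(N)$ inequalities of the region and its affine law. Theorems~\ref{thm:upper} and~\ref{thm:integrators} give the stated operation counts.

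For $N\ge n$ the feasible set is full-dimensional by controllability, so the closures of the full-dimensional regions cover it. These regions are bounded by polynomially many hyperplanes in $\R^n$. A point can be located among $h$ hyperplanes in fixed dimension with $O(\log h)$ operations after $O(h^n)$ preprocessing~\cite{Chazelle}. It remains to store an applicable affine law for each feasible cell.
\end{proof}

Since the regions are convex, a line segment meets each of them in an interval. The solution path that a parametric active set method follows between two initial states therefore has polynomially many pieces as well.

These statements are asymptotic in $N$. The constants depend on the plant and may be large, for example if eigenvalues are close to one another in modulus or close to the unit circle. The degrees of the polynomials in Theorems~\ref{thm:upper}(ii) and~\ref{thm:integrators} also depend on the data.

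\section{Conclusions and future work}\label{sec:concl}

For almost every input-constrained plant, the tree of active sets has polynomial size, and for symmetric constraints its persistent part grows like $N^{n+o(1)}$. For these plants, the exponential growth of the tree of candidates does not carry over to the solution, and the stagewise construction is a polynomial algorithm in $N$.

Several questions remain open. The exponent of $|\M_N|$ with active terminal constraints is only located between $n$ and $2n$. Undamped oscillatory modes, resonant eigenvalues and problems that are not normal are not covered. Neither are quadratic penalties on state constraints, nor hard state constraints beyond Remark~\ref{rem:hard}. In the last two cases the terms $d_k$ are unbounded, so Lemma~\ref{lem:free} would have to be replaced.

\section*{Appendix}

The first lemma bounds how often a linear recurrence sequence can be small while its state is large. Part (ii) uses a theorem of Schmidt~\cite{Schmidt}: for every $d$ there is a number $Z$ such that a nonzero complex linear recurrence sequence of order at most $d$ has at most $Z$ zeros, provided no quotient of two distinct characteristic roots is a root of unity.

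\begin{lem}\label{lem:small}
Let $F$ be a real invertible $d\times d$ matrix with no eigenvalue on the unit circle, and let $(v^\top,F)$ be observable. For $\zeta\in\R^d$ let
\[
S=\{k\in[0,N]\mid |v^\top F^k\zeta|\le1\le|F^k\zeta|\}.
\]
The following bounds hold uniformly in $\zeta$.
\begin{itemize}
\item[(i)] If $F$ satisfies (R1) and (R2), then $|S|=O(\log^*N)$, and $S$ is covered by $O(1)$ intervals of length $O(\log N)$. If in addition all eigenvalues are real, then $|S|=O(1)$.
\item[(ii)] If the characteristic polynomial of $F$ has rational coefficients and no quotient of two distinct eigenvalues is a root of unity, then $|S|=O(\log N)$.
\end{itemize}
\end{lem}
\begin{proof}
We may assume $\zeta\ne0$.

(i) Write
\[
v^\top F^k\zeta=\sum_{i\ge1}a_i\rho_i^k\cos(k\theta_i+\varphi_i),\qquad a_i>0,
\]
with at most one term for each real eigenvalue and each conjugate pair. For a real eigenvalue the cosine is $\pm1$. Observability gives $|F^k\zeta|\le c\max_{i\ge1}a_i\rho_i^k$. Add $a_0=\rho_0=1$ to the list. The $\rho_i$ are distinct, so any two of the functions $t\mapsto a_i\rho_i^t$ cross at exactly one real $t$. Let $D(k)$ be the distance from $k$ to the nearest of these $O(1)$ crossings. The largest of the numbers $a_i\rho_i^k$ exceeds each of the others by a factor of at least $\exp(\mu D(k))$, where $\mu>0$ depends only on $F$.

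Fix a large constant $D_0$ and discard the $O(1)$ times with $D(k)<D_0$. Let $k$ be one of the remaining elements of $S$. The largest term has an index $i\ne0$, since otherwise $|F^k\zeta|<1$. From $|v^\top F^k\zeta|\le1$ we obtain
\[
|\cos(k\theta_i+\varphi_i)|\le d\exp(-\mu D(k))<1.
\]
So this term belongs to a conjugate pair, which settles the case of real eigenvalues.

Sort the remaining elements of $S$ into $O(1)$ classes according to $i$, the nearest crossing, and the side of that crossing on which they lie. Let $D_1<\dots<D_l$ be the distances in one class, and let $k$ and $k'$ be the times with distances $D_j$ and $D_{j+1}$. Then $|k'-k|=D_{j+1}-D_j$ and
\[
|\sin((k'-k)\theta_i)|\le|\cos(k\theta_i+\varphi_i)|+|\cos(k'\theta_i+\varphi_i)|\le2d\exp(-\mu D_j).
\]
By (R2),
\[
N\ge D_{j+1}-D_j\ge c\exp(\mu D_j/\omega).
\]
Hence $D_{l-1}=O(\log N)$ and $D_j\le c\log D_{j+1}$. This gives $l=O(\log^*N)$, and all but one element of the class lie within $O(\log N)$ of the crossing.

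(ii) Let $f_k=v^\top F^k\zeta$ and $Y_k=(f_k,\dots,f_{k+d-1})$. By observability, $|Y_k|$ and $|F^k\zeta|$ are equal up to constant factors. We have $f_{k+j}=r_j^\top Y_k$, where $r_j\in\mathbb Q^d$ is the coefficient vector of the remainder of $\lambda^j$ modulo the characteristic polynomial. There is an integer $D\ge1$ with $D^jr_j\in\mathbb Z^d$, and $|r_j|\le c^{j+1}$. By Schmidt's theorem, the vectors $r_j$ for any $Z+1$ distinct indices span $\R^d$. Otherwise some nonzero recurrence sequence $j\mapsto r_j^\top Y$ would have $Z+1$ zeros.

Suppose $[k,k+w]$ contains $Z+1$ elements of $S$. Then there are $d$ linearly independent vectors $r_j$ with $j\le w$ and $|r_j^\top Y_k|\le1$. Their determinant has modulus at least $D^{-dw}$. Cramer's rule gives $|Y_k|\le c^{w+1}$, and therefore
\begin{equation}\label{eq:liouville}
|F^{k'}\zeta|\le c^{w+1}\qquad\text{for all }k'\in[k,k+w].
\end{equation}

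At each $k\in S$, the stable or the unstable part of $F^k\zeta$ has norm at least $\frac12$. Let $k_1<k_2<\cdots$ be the elements of $S$ at which the unstable part does. Then $|F^{k_j}\zeta|\ge c\beta^{-(k_j-k_1)}$ for a constant $\beta\in(0,1)$. Comparison with~\eqref{eq:liouville} yields
\[
k_{j+Z}-k_j\ge c_1(k_j-k_1)-c_2
\]
with constants $c_1,c_2>0$. After a bounded number of indices, $k_j-k_1$ thus grows by a fixed factor every $Z$ indices. So there are $O(\log N)$ such times. The stable part is treated in the same way with time reversed.
\end{proof}

The second lemma uses a standard consequence of Baker's theorem on linear forms in logarithms~\cite{BW}: if $\alpha$ is algebraic and not a root of unity, then there are $c,\omega>0$ with $|\alpha^j-1|\ge cj^{-\omega}$ for all $j\ge1$.

\begin{lem}\label{lem:generic}
\begin{itemize}
\item[(i)] For fixed $\U$ and $Q\ne0$, problem~\eqref{eq:ocp} is regular for Lebesgue-almost every $(A,B)$.
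\item[(ii)] If $A$ has algebraic entries, (R2) holds if and only if $\lambda/\bar\lambda$ is not a root of unity for any nonreal eigenvalue $\lambda$ of $A$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Almost every $A$ is invertible and has simple eigenvalues. Near such a matrix, the real eigenvalues and the moduli and arguments of the conjugate pairs define a smooth submersion into $\R^n$. Preimages of null sets under a submersion are null. Condition (R1) fails on a null set of these parameters. By the Borel--Cantelli lemma, the same holds for (R2) with $\omega=2$.

Since $Q\ne0$, the pair $(Q,A)$ is observable for almost every $A$. Fix an $A$ with all these properties. Each of the $2n$ eigendirections $(\xi,\pi)$ of $H$ has $\pi\ne0$, because $\pi=0$ would make $\xi$ an eigenvector of $A$ with $Q\xi=0$. For almost every $B$, all the finitely many numbers $e^\top B^\top\pi$ are therefore nonzero, which is normality by the Hautus test. Fubini's theorem completes the argument.

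(ii) If $\theta$ is the argument of $\lambda$ and $\alpha=\lambda/\bar\lambda$, then $|\sin j\theta|=\frac12|\alpha^j-1|$. The argument of $1/\lambda$ is $-\theta$. The claim follows from Baker's theorem.
\end{proof}

\end{document}
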